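\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}
\newcommand{\bO}{\mathbf O}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\tS}{\widetilde S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
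\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\GaL}{\operatorname{\Gamma L}}
\newcommand{\AGaL}{\operatorname{A\Gamma L}}

\begin{document}

\title{Height zero characters and fields of values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. We determine all fields $K\subseteq\mathbb C$ for which Brauer's height zero conjecture for principal $p$-blocks remains true when only the $K$-valued characters are tested. The answer depends on the prime divisors of the numbers $\Phi_{p^k}(p)$, which for $p=2$ are the Fermat numbers. This gives the best possible form of a theorem of Moret\'o, Rizo and Souza. It also shows that an extension suggested by Malle, Moret\'o, Rizo and Schaeffer Fry is false for every prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $B_0(G)$ be the principal $p$-block of a finite group $G$. For this block, Brauer's Height Zero Conjecture says that the Sylow $p$-subgroups of $G$ are abelian exactly when all characters in $\Irr(B_0(G))$ have $p'$-degree. The two implications were proved in \cite{KM} and \cite{MN21}, and the proof for arbitrary blocks was completed in \cite{BHZ}.

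Malle and Navarro \cite{MN} asked whether it is enough to test the characters fixed by some group of Galois automorphisms. For principal $2$-blocks, they found such a group of order $2$. Malle, Moret\'o, Rizo and Schaeffer Fry \cite{MMRSF} then considered, for any $p$, the group $\mathcal J$ of those $\tau\in\Gal(\QQ^{\rm ab}/\QQ)$ that fix the $p$-power roots of unity and satisfy $\tau^p=1$. They conjectured that the $\mathcal J$-invariant characters of $B_0(G)$ suffice, and proved this for $p=2$ and in many other cases. The conjecture was settled by Moret\'o, Rizo and Souza \cite[Theorem A]{MRS}, whose theorem is the strongest earlier result of this kind that we know of. It was also suggested in \cite{MMRSF} that $\tau$ might be allowed to have any $p$-power order.

Here we find all the groups of Galois automorphisms that can be used. The answer is easiest to state in terms of their fixed fields. We write $\xi_n$ for a primitive $n$th root of unity, $\QQ_n=\QQ(\xi_n)$, and $\Phi_n$ for the $n$th cyclotomic polynomial.

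\begin{thmA}
Let $p$ be a prime and let $K$ be a subfield of $\mathbb C$. The following are equivalent.
\begin{enumerate}
\item If $G$ is a finite group and all $K$-valued characters in $\Irr(B_0(G))$ have $p'$-degree, then $G$ has abelian Sylow $p$-subgroups.
\item The field $K$ has the following properties:
\begin{enumerate}
\item $K$ contains all $p$-power roots of unity;
\item for each $k\geq1$ there is a prime $r$ dividing $\Phi_{p^k}(p)$ such that $[K(\xi_r):K]$ divides $p$;
\item if $p=3$, then $\sqrt5\in K$.
\end{enumerate}
\end{enumerate}
\end{thmA}

For $p=2$, this says that $K$ must contain the $2$-power roots of unity and $\cos(2\pi/r)$ for one prime factor $r$ of each Fermat number, and that nothing else is needed.

The fixed field of $\mathcal J$ satisfies (a) and (c), and it satisfies the degree condition in (b) for \emph{every} prime $r$. So \cite[Theorem A]{MRS} is a special case of Theorem A. In the other direction, every prime divisor $r$ of $\Phi_{p^2}(p)$ is $1$ modulo $p^2$. Hence there is an automorphism of order $p^2$ that fixes the $p$-power roots of unity and has order $p^2$ on each of these fields $\QQ_r$. Its fixed field violates (b), and so the suggestion in \cite{MMRSF} fails for all $p$. For $p=2$, the counterexample is the group $2^4{:}D_{10}$.

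Our reduction to simple groups follows \cite{MMR} and \cite{MRS} in its use of the classification of $p$-exceptional and $p$-concealed groups in \cite{GLPST}. The new difficulty is that the Galois group need not be a $p$-group. The fixed point arguments of \cite{MMRSF,MRS} are then unavailable, and one cannot even assume that $G=\bO^{p'}(G)$. We replace them by a construction of character extensions, one prime at a time, which controls both the field and the block. We rely on the Classification of Finite Simple Groups, on the character tables in \cite{Atlas}, and on the recent results of \cite{LMNT,RSF} quoted in Theorem \ref{simple}.

For many groups, Theorem A shows that the $p$-power roots of unity alone are enough.

\begin{thmB}
Let $G$ be a finite group with a non-abelian Sylow $p$-subgroup $P$. Suppose that, whenever $p^k>2$, some prime divisor of $\Phi_{p^k}(p)$ does not divide $|G|$. If $p=3$, suppose also that $5\nmid|G|$. Then some $\chi\in\Irr(B_0(G))$ of degree divisible by $p$ has its values in $\QQ_{|P|}$.
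\end{thmB}

\section{Preliminary results}

In this section and the next, $K$ satisfies condition (2) of Theorem A. For each $k$ we fix a prime $r_k$ as in (b). The order of $p$ modulo $r_k$ is $p^k$. If $p=2$, then $r_1=3$ and $r_2=5$. If $p=3$, then $r_1=13$, and hence $\sqrt{13}\in K$. A \emph{witness} for $G$ is a $K$-valued character in $\Irr(B_0(G))$ of degree divisible by $p$.

\begin{lem}\label{blocks}
Let $N\unlhd G$ and $Q\in\Syl_p(N)$.
\begin{enumerate}
\item If $H\leq G$, $\psi\in\Irr(B_0(H))$ and $\psi^G$ is irreducible, then $\psi^G$ lies in $B_0(G)$.
\item If $\bC_G(Q)\leq N$ or $G/N$ is a $p$-group, then $B_0(G)$ is the only block covering $B_0(N)$.
\item If $G/N$ is a $p'$-group and $G=N\bC_G(Q)$, then restriction is a bijection $\Irr(B_0(G))\to\Irr(B_0(N))$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2), see \cite[6.2, 6.7, 9.6, 9.19, 9.20, 9.26]{Nav98}. Part (3) is due to Alperin and Dade \cite{Alp,Dade}.
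\end{proof}

Let $N\unlhd G$ and $\theta\in\Irr(B_0(N))$. We call an extension $\chi\in\Irr(G)$ of $\theta$ \emph{good} if it is $K$-valued and $\chi_{N\langle g\rangle}$ lies in $B_0(N\langle g\rangle)$ for every $p'$-element $g\in G$. If $G/N$ is nilpotent, these subgroups are subnormal, so every $K$-valued extension in $B_0(G)$ is good. Congruences between algebraic numbers are taken modulo a fixed prime ideal above $p$.

\begin{lem}\label{good}
Let $\chi\in\Irr(G)$ be a $K$-valued extension of $\theta\in\Irr(B_0(N))$, and let $Q\in\Syl_p(N)$. Then $\chi$ is good if and only if $\chi(g)/\chi(1)\equiv1$ for all $p'$-elements $g\in\bC_G(Q)$. In that case, $\chi$ lies in $B_0(G)$.
\end{lem}

\begin{proof}
For a $p'$-element $g$, the number $\omega(g)=|g^N|\chi(g)/\chi(1)$ is the value of the central character of $\chi_{N\langle g\rangle}$ on the class of $g$. So the condition is necessary. Now assume that it holds. The block of $\chi_{N\langle g\rangle}$ covers $B_0(N)$, so it has maximal defect, and $\omega(g)\equiv0$ if $p$ divides $|g^N|$. Thus $\omega(g)\equiv|g^N|$ for all $p'$-elements $g$. If $N\leq H\leq G$ and $g\in H$, multiply by the integer $|g^H|/|g^N|$. This shows that the central characters of $\chi_H$ and $1_H$ are congruent on $p$-regular classes, so $\chi_H$ lies in $B_0(H)$.
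\end{proof}

In particular, a good extension stays good when it is pulled back along a homomorphism $G_1\to G$ that maps a normal subgroup of $G_1$ isomorphically onto $N$. The existence of good extensions can be checked one prime at a time.

\begin{lem}\label{sylow}
Let $N\unlhd G$ and let $\theta\in\Irr(B_0(N))$ be $G$-invariant. Suppose that, for every prime $\ell$, $\theta$ has a good extension $\chi_\ell$ to some $H_\ell$ with $H_\ell/N\in\Syl_\ell(G/N)$. Then $\theta$ has a good extension to $G$.
\end{lem}

\begin{proof}
By \cite[Corollary 11.31]{Isaacs}, $\theta$ has an extension $\chi$ to $G$. Write $\chi_\ell=\nu_\ell\chi_{H_\ell}$, with $\nu_\ell$ a linear character of $H_\ell/N$. Let $V_\ell$ be the transfer from $G/N$ to the abelianization of $H_\ell/N$. Choose $m_\ell$ with $m_\ell|G:H_\ell|\equiv1\pmod{|H_\ell:N|}$ and put $\nu=\prod_\ell(\nu_\ell\circ V_\ell)^{m_\ell}$.

If $\mu$ is a linear character of $G/N$, then $(\mu_{H_\ell}\circ V_\ell)^{m_\ell}$ is the $\ell$-part of $\mu$. So replacing $\chi$ by $\mu\chi$ replaces $\nu$ by $\mu^{-1}\nu$. Thus $\nu\chi$ depends only on the $\chi_\ell$, and is therefore $K$-valued. We replace $\chi$ by $\nu\chi$, after which $\nu_\ell\circ V_\ell=1$ for all $\ell$.

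Let $g$ be a $p'$-element centralizing a Sylow $p$-subgroup of $N$. By Lemma \ref{blocks}(3), there is a unique linear character $\eta_g$ of $N\langle g\rangle/N$ such that $\eta_g\chi_{N\langle g\rangle}$ lies in the principal block. We must show that $\eta_g=1$. By uniqueness, $g\mapsto\eta_g$ commutes with conjugation, and $\eta_{g^n}$ is the restriction of $\eta_g$. So we may assume that $g$ is an $\ell$-element. Now $V_\ell(g)$ is represented by a product of conjugates $h_i\in H_\ell$ of powers $g^{n_i}$, where $\sum n_i=|G:H_\ell|$. As $\chi_\ell$ is good, $\nu_\ell(h_i)=\eta_{h_i}(h_i)=\eta_g(g)^{n_i}$. Hence $\eta_g(g)^{|G:H_\ell|}=1$, and $\eta_g=1$.
\end{proof}

Part (2) of the next lemma is a variant of the classical multiplicity one argument.

\begin{lem}\label{criteria}
Let $H/N$ be an $\ell$-group, let $Q\in\Syl_p(N)$, and let $\theta\in\Irr(B_0(N))$ be $K$-valued and $H$-invariant. Then $\theta$ has a good extension to $H$ in each of the following cases.
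\begin{enumerate}
\item $\ell$ is odd and $\theta$ is real.
\item There is a $K$-valued generalized character $\Psi$ of $H$ with $\ell\nmid[\Psi_N,\theta]$, and all constituents of $\Psi$ over $\theta$ lie in $B_0(H)$. (Without the last assumption, there is still a $K$-valued extension.)
\item $\ell\neq p$, and there is an $H$-invariant function $\kappa\colon N\to\mathbb Z$ such that $\kappa(g)$ depends only on $\langle g_p\rangle$ and the integer $|Q|[\kappa,\theta]$ is prime to $\ell$.
\item $\ell=p$, $\theta$ extends to $H$, and $p\nmid[\theta_Q,\phi]$ for some $P$-invariant $\phi\in\Irr(Q)$, where $Q\leq P\in\Syl_p(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There is a unique real extension \cite[Corollary 6.6]{Nav18}, and it is $K$-valued by uniqueness. To see that it lies in $B_0(H)$, we may assume by induction that $|H:N|=\ell$. Then $B_0(H)$ contains $1$ or $\ell$ extensions of $\theta$, so it contains a real one.

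(2) If $\psi\in\Irr(H)$ does not extend $\theta$, then $\ell$ divides $[\psi_N,\theta]$. So some extension $\chi$ occurs in $\Psi$. For the linear characters $\nu$ of $H/N$, put $a_\nu=[\Psi,\nu\chi]$. Then $a=\sum a_\nu$ is prime to $\ell$. Let $\mu$ be the linear character of $H/N$ with $\mu^a=\prod\nu^{a_\nu}$. Then $\mu\chi$ does not depend on $\chi$, so it is $K$-valued. Under the last assumption, multiplication by any $\nu$ with $a_\nu\neq0$ preserves $B_0(H)$. The same is then true of $\mu$, and $\mu\chi$ lies in $B_0(H)$.

(3) Define $\Psi(h)=|Q|\kappa(h_p)$ for $h\in H$. The inner products of $\Psi_R$ with the characters of any $p$-subgroup $R$ are rational algebraic integers. So $\Psi$ is a generalized character, by Brauer's characterization of characters. It is constant on $p$-sections, so its constituents lie in $B_0(H)$ by Brauer's Second Main Theorem. Now use (2).

(4) Restricting an extension of $\theta$ to $P$, we see that $\phi$ has an extension $\hat\phi$ to $P$. Apply (2) to $\Psi=\hat\phi^H$.
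\end{proof}

\begin{lem}\label{tensor}
Let $N=N_1\times\cdots\times N_t\unlhd G$, where the $N_i$ have order divisible by $p$ and are permuted by $G$. Let $\theta=\theta_1\times\cdots\times\theta_t\in\Irr(B_0(N))$ be $G$-invariant. Suppose that each $\theta_i$ has a good extension to $\bN_G(N_i)$ that is trivial on the other factors. Then $\theta$ has a good extension to $G$.
\end{lem}

\begin{proof}
Choose one $i$ in each $G$-orbit, tensor induce the given extension to $G$, and multiply the resulting characters. This gives a $K$-valued extension $\chi$ of $\theta$ (see \cite[Chapter 10]{Nav18}). A $p'$-element $g$ that centralizes a Sylow $p$-subgroup of $N$ normalizes every $N_i$. Hence $\chi(g)=\prod\hat\theta_i(g)$ for suitable good extensions $\hat\theta_i$ of the $\theta_i$, and Lemma \ref{good} applies.
\end{proof}

\begin{teo}\label{simple}
Let $S$ be a non-abelian simple group of order divisible by $p$. Then some $1_S\neq\theta\in\Irr(B_0(S))$ has a good extension to $\Aut(S)_\theta$.
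\end{teo}

\begin{proof}
Let $p$ be odd. By \cite{LMNT} and \cite[Theorem 6.1]{RSF}, $S$ satisfies condition $(\star)$ of \cite[Definition 2.1]{RSF} for the field $\QQ_p=\QQ(\xi_p)$. This provides a non-linear $\theta\in\Irr(B_0(S))$ with a $\QQ_p$-valued extension in $B_0(\Aut(S)_\theta)$. By \cite[Theorem A]{LMNT}, the restriction of this extension to any subgroup containing $S$ lies in the principal block.

Let $p=2$. By \cite[Theorem B]{NT}, $S$ has a non-trivial rational irreducible character $\theta$ of odd degree. Like every real irreducible character of odd degree, it lies in the principal $2$-block. Apply Lemma \ref{sylow}, using Lemma \ref{criteria}(1) for odd $\ell$ and the canonical extension \cite[Corollary 6.28]{Isaacs} for $\ell=2$.
\end{proof}

We turn to orbits. A permutation group of order divisible by $p$ is \emph{$p$-concealed} if all its orbits on subsets have $p'$-length. A linear group over $\FF_p$ of order divisible by $p$ is \emph{$p$-exceptional} if all its orbits on vectors have $p'$-length.

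\begin{teo}\label{concealed}
Let $Y\leq\fS_n$ be primitive and $p$-concealed. Then either $Y\geq\fA_n$ and $n\equiv-1\pmod p$, or $(n,p)=(5,2)$ and $Y=D_{10}$, or $(n,p)=(8,3)$ and $Y$ is $\AGL_3(2)$ or $\AGaL_1(8)$.
\end{teo}

\begin{proof}
See \cite[Theorem 2]{GLPST}.
\end{proof}

\begin{teo}\label{exceptional}
Let $X\leq\GL_d(p)$ be irreducible, primitive and $p$-exceptional, with abelian Sylow $p$-subgroups. Then one of the following holds:
\begin{enumerate}
\item $X\leq\GaL_1(p^d)$;
\item $\SL_2(p^{d/2})\unlhd X$;
\item $p=3$ and $X$ has a composition factor $\fA_5$, $\PSL_2(11)$ or $M_{11}$;
\item $p^d=3^6$ and $X=\SL_2(13)$. This group is transitive on the non-zero vectors and self-normalizing in $\GL_6(3)$.
\end{enumerate}
\end{teo}

\begin{proof}
Combine \cite[Theorem 1]{GLPST} with Hering's list of transitive linear groups \cite[Appendix 1]{Liebeck}, and discard the groups whose Sylow $p$-subgroups are trivial or non-abelian.
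\end{proof}

Call a group $Y$ \emph{rich} if every finite group with a normal subgroup mapping onto $Y$ has a $K$-valued irreducible character of degree divisible by $p$. A group with a rich quotient is rich.

\begin{lem}\label{rich}
The following groups $Y$ are rich.
\begin{enumerate}
\item The Frobenius groups $C_{r_k}\rtimes C_{p^j}$ with $j\geq1$, and $\fA_4$ if $p=3$.
\item The groups with a non-abelian composition factor $S$, where $S=\PSL_2(p^f)$, or $S=\fA_n$ with $p\leq n\equiv-1\pmod p$, or $p=3$ and $S$ is $\PSL_2(7)$, $\PSL_2(11)$ or $M_{11}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M\unlhd G$ and $M/L\cong Y$.

(1) We may assume that $L$ is core-free in $G$, so that $M$ is a subdirect product of copies of $Y$. Then $M=R\rtimes D$, where $R$ is an elementary abelian $p'$-group, $D$ is a $p$-group and $\bC_R(D)=1$. By the Frattini argument, $G=R\rtimes\bN_G(D)$. Take $1\neq\mu\in\Irr(R/(R\cap L))$, and let $\hat\mu$ be the extension of $\mu$ to $G_\mu$ that is trivial on $\bN_G(D)_\mu$. Then $\hat\mu^G$ is irreducible of degree divisible by $p$. Every Galois conjugate of $\mu$ over $K$ is a $D$-conjugate of $\mu$, so $\hat\mu^G$ is $K$-valued.

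(2) We claim that every almost simple group with socle $S$ has a faithful $K$-valued irreducible character of degree divisible by $p$. For $\PSL_2(p^f)$, use the $2$-transitive action on the projective line. For $p=3$, use the characters of degrees $3,6,6,6,12,12,45$ of
\[\fA_5,\ \fS_5,\ \PSL_2(7),\ \PGL_2(7),\ \PSL_2(11),\ \PGL_2(11),\ M_{11},\]
respectively, that have values in $\QQ(\sqrt5)$. For the remaining alternating groups, use the partition $(n-1,1)$ if $p=2$, and $(n-j,j-1,1)$ with $j=(p+1)/2$ if $p$ is odd. These are not self-conjugate, and the second has degree
\[\frac{n!\,(n-p+1)(n-j+1)(j-1)}{(n-j+2)!\,j!},\]
which is divisible by $p$.

Passing to a quotient, we may assume that $S$ is a direct factor of a minimal normal subgroup of $G$. Apply the claim to $\bN_G(S)/\bC_G(S)$. The resulting character of $\bN_G(S)$ induces irreducibly to $G$, by the Clifford correspondence.
\end{proof}

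\begin{lem}\label{product}
Let $\Omega_1,\dots,\Omega_t$ be finite sets, each with a base point and at least one other point. Suppose that $X=\bO^{p'}(X)$ acts on their disjoint union, permuting the $\Omega_i$ non-trivially and preserving the set of base points. If all $X$-orbits on $\Omega=\prod\Omega_i$ have $p'$-length, then for some $v\in\Omega$ the group induced by $X_v$ on $\{1,\dots,t\}$ is rich.
\end{lem}

\begin{proof}
Partition a non-trivial orbit of $X$ on $\{1,\dots,t\}$ into blocks $\Delta_1,\dots,\Delta_n$, with $n>1$, on which $X$ induces a primitive group $Y$. Then $p$ divides $|Y|$. Define the support of $v\in\Omega$ as the set of $j$ such that $v$ has a coordinate in $\Delta_j$ other than the base point. Every subset of $\{1,\dots,n\}$ is a support, so $Y$ is $p$-concealed. By Theorem \ref{concealed} and Lemma \ref{rich}, $Y$ is rich, except possibly when $p=3$ and $Y=\AGaL_1(8)$. If $Y$ is rich, let $v$ consist of the base points.

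In the remaining case, let $\Gamma$ be one of the $14$ affine planes of $\FF_8$. Then $Y_\Gamma\cong\fA_4$ acts naturally on the complement of $\Gamma$. Let $v$ have support $\Gamma$. For $j\notin\Gamma$, change $v$ inside $\Delta_j$ to get $v'$ with support $\Gamma\cup\{j\}$. The only plane in this set is $\Gamma$. Hence $X_{v'}$ fixes $\Gamma$ and $j$, and $X_{v'}\leq X_v$. Since $X_{v'}$ has $3'$-index in $X$, its image in $Y$ is the stabilizer of $j$ in $Y_\Gamma$. Letting $j$ vary, we see that $X_v$ maps onto $\fA_4$.
\end{proof}

\begin{lem}\label{linear}
Let $G\leq\GL(V)$ be irreducible over $\FF_p$, with non-trivial abelian Sylow $p$-subgroups. Then there are $v\in V$ and a $K$-valued $\beta\in\Irr(G_v)$ such that $p$ divides $|G:G_v|\beta(1)$.
\end{lem}

\begin{proof}
Suppose not. Let $M=\bO^{p'}(G)$, let $W$ be an irreducible $M$-submodule of $V$, and let $X$ be the image of $M$ in $\GL(W)$. Then $X=\bO^{p'}(X)$ is $p$-exceptional. For $v\in W$, the group $X_v$ is a quotient of $M_v\unlhd G_v$, so it is not rich. In particular, $X$ is not rich. By Lemma \ref{product}, $X$ is primitive, and we apply Theorem \ref{exceptional}. Cases (2) and (3) are excluded by Lemma \ref{rich}; note that $\SL_2(2)=\fS_3$ and that $\SL_2(3)$ maps onto $\fA_4$.

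In case (1), we may assume that $X=D\rtimes C$, where $D\leq\FF_{p^d}^\times$ and $C\neq1$ is a $p$-group of field automorphisms. Every vector is fixed by a $D$-conjugate of the subgroup of order $p$ of $C$. Thus $\FF_{p^d}^\times=D\,\FF_{p^{d/p}}^\times$. Let $p^k$ be the $p$-part of $d$. Then $r=r_k$ divides $p^d-1$ but not $p^{d/p}-1$. So $r$ divides $|D|$, and $X/D^r$ is a Frobenius group $C_r\rtimes C$. Hence $X$ is rich, a contradiction.

In case (4), let $J=\bC_M(W)$. Then $\bC_V(J)$ is a direct sum of $G$-conjugates of $W$. Each of the $91$ Sylow $3$-subgroups of $X$ fixes $9$ vectors in each summand. All $X$-orbits on $\bC_V(J)$ have $3'$-length and $91\cdot9^2<3^{12}$, so $\bC_V(J)=W$. Therefore $\bN_G(J)$ stabilizes $W$, and it induces $X$ on $W$. Inflate to $\bN_G(J)$ a faithful character of $X$ of degree $6$. Its values lie in $\QQ(\sqrt{13})$. Its restriction to $M$ is irreducible with kernel $J$, so it induces irreducibly to $G$. This is a contradiction, with $v=0$.
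\end{proof}

\section{Results on simple groups}

Most of this section is devoted to the following result.

\begin{teo}\label{almost}
Let $S$ be a non-abelian simple group of order divisible by $p$. If $S\leq A\leq\Aut(S)$ and $A$ has non-abelian Sylow $p$-subgroups, then $A$ has a faithful witness.
\end{teo}

Let $Q\in\Syl_p(S)$. We say that $\theta\in\Irr(B_0(S))$ is \emph{good at $\ell$} if it has a good extension to some $H$ with $H/S\in\Syl_\ell(A_\theta/S)$. It is enough to check this with $\Aut(S)$ in place of $A$. By Lemmas \ref{blocks}--\ref{sylow}, it suffices to find $\theta\neq1_S$ that is good at all primes and such that $p$ divides $|A:A_\theta|\theta(1)$. The same argument works for a character of any normal subgroup of $A$ containing $S$.

We regard $\fA_5$, $\fA_6$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(5)$, $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$, and we count the Tits group as sporadic.

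\begin{lem}
Theorem \ref{almost} holds if $S$ is sporadic or $S=\fA_n$ with $n\geq7$.
\end{lem}

\begin{proof}
For $\fA_n$, we need a partition that is not self-conjugate and labels a character in $B_0(\fS_n)$ of degree divisible by $p$. If $p=2$, then, as in \cite{MN}, one of $(n-2,2)$ and $(n-2,1^2)$ will do. If $p$ is odd, then $B_0(\fS_n)$ has weight $w\geq p$. Take a partition in this block whose $p$-quotient has first component $(p-1)$, second component $(w-p)$ and last component $(1)$. It is not self-conjugate. By the hook formula, its degree has the same $p$-part as $p\binom wp$.

Table \ref{spor} covers the sporadic pairs $(S,p)$ with $Q$ non-abelian, other than $(J_4,3)$ and $(M,13)$. Apart from the two starred entries, each number is the degree of a rational $\theta\in\Irr(S)$ with rational extensions to $\Aut(S)$; see \cite{Atlas}. The characters of degree $21$ of $J_2$ have values in $\QQ(\sqrt5)$ and induce irreducibly to $J_2.2$. The characters of degree $3520$ of $McL$ are rational. For $McL.2$, we use instead the rational irreducible character induced from a character of degree $770$.

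\begin{table}[ht]
\small
\begin{tabular}{ll|ll}
$M_{11}$ & $10_{2}$ & $He$ & $11900_{2,7},\ 17493_{3}$\\
$M_{12}$ & $66_{2,3}$ & $HN$ & $760_{2,5},\ 9405_{3}$\\
$M_{22}$ & $154_{2}$ & $Th$ & $2572752_{2,3},\ 2450240_{5}$\\
$M_{23}$ & $22_{2}$ & $Ly$ & $1534500_{2,3},\ 4226695_{5}$\\
$M_{24}$ & $252_{2},\ 483_{3}$ & $ON$ & $175770_{2,7}$\\
$J_2$ & $36_{2},\ 21^*_{3}$ & $Ru$ & $63336_{2,3},\ 52780_{5}$\\
$J_3$ & $1140_{2,3}$ & $J_4$ & $1776888_{2},\ 1085604531_{11}$\\
$HS$ & $22_{2},\ 770_{5}$ & $Fi_{22}$ & $3080_{2},\ 429_{3}$\\
$McL$ & $252_{2,3},\ 3520^*_{5}$ & $Fi_{23}$ & $30888_{2,3}$\\
$Suz$ & $780_{2,3}$ & $Fi_{24}'$ & $249458_{2},\ 57477_{3},\ 1337276304_{7}$\\
$Co_3$ & $5544_{2,3},\ 8855_{5}$ & $B$ & $9458750_{2},\ 96255_{3,5}$\\
$Co_2$ & $212520_{2,3,5}$ & $M$ & $293553734298_{2,3},$\\
$Co_1$ & $80730_{2,3,5}$ & & $125510727015275_{5},$\\
${}^2F_4(2)'$ & $78_{2,3}$ & & $18538750076_{7}$
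\end{tabular}
\medskip
\caption{Character degrees. The subscripts are the primes $p$.}\label{spor}
\end{table}

If $\theta\in\Irr(S)$ lies in a non-principal block, then $|y^S|_p\leq\theta(1)_p$ for some $p'$-element $y\neq1$. The centralizer orders therefore place all our characters in $B_0(S)$, except for $(He,3)$ and $(Ly,2)$. In these two cases it is read off from the central character.

For $(J_4,3)$ and $(M,13)$, the principal block has exactly $5$ and $7$ characters of positive height, respectively (see \cite{NU}). The Galois orbits on these have $2$-power length. Indeed, all irrationalities of $M$ are quadratic, and the non-quadratic ones of $J_4$ occur only in characters of $3$-defect zero. So one of these characters is rational, and $A=S$ in both cases.
\end{proof}

From now on, $S$ is of Lie type over $\FF_q$, where $q=q_0^f$ with $q_0$ prime. We write $\PSL_n(-q)=\PSU_n(q)$, and $\eps=\pm1$. Let $\tS$ be the corresponding group of adjoint type, so that $\Aut(S)=\tS\rtimes E$, with $E$ the group of graph and field automorphisms. Let $G^*$ be the simply connected group dual to $\tS$. Each semisimple $s\in G^*$ labels a semisimple character $\chi_s\in\Irr(\tS)$ of degree $|G^*:\bC_{G^*}(s)|_{q_0'}$, and we put $\theta_s=(\chi_s)_S$. We use the following standard facts \cite{Carter,GM,Taylor}.
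\begin{itemize}
\item $\chi_s$ has values in $\QQ_{o(s)}$, and $\overline{\chi_s}=\chi_{s^{-1}}$.
\item $E$ permutes the $\chi_s$ as the corresponding automorphisms of $G^*$ permute the semisimple classes.
\item The products of $\chi_s$ with the linear characters of $\tS/S$ are the $\chi_{sz}$, for $z\in\bZ(G^*)$. So $\theta_s$ is irreducible unless $s$ is conjugate to some $sz\neq s$.
\end{itemize}

Suppose that $p\nmid q$ and that $\kappa$ is a class function of $\tS$ with $\kappa(g)=\kappa(g_p)$. Up to sign, $\chi_s$ is the average of the Deligne--Lusztig characters $R_{T_w}(\hat s)$ over the Weyl group $W_s$ of the centralizer of $s$. Since $\kappa$ depends only on semisimple parts, the character formula for $R_{T_w}(\hat s)$ gives (see \cite[7.11]{DL})
\begin{equation}\label{inner}
[\kappa,\chi_s]=\pm\frac1{|W_s|}\sum_{w\in W_s}[\kappa_{T_w},\hat s].
\end{equation}
This vanishes unless $s$ is a $p$-element.

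Let $s$ be a $p$-element and let $\kappa$ be the characteristic function of the $p'$-elements. Then \eqref{inner} equals $\pm|W_s|^{-1}\sum|T_w|_p^{-1}\neq0$, so $\chi_s$ lies in $B_0(\tS)$. By the same formula for the trivial character of $\bC_{G^*}(s)$, this number is, up to sign, the proportion of $p'$-elements in $\bC_{G^*}(s)$. Hence:
\begin{quote}
$(\dagger)$ If $\bC_{G^*}(s)$ is $p$-nilpotent, then Lemma \ref{criteria}(3) applies to $\chi_s$ for every $\ell\neq p$.
\end{quote}
If $p\nmid|\tS:S|$, then $\theta_s$ is irreducible, it has the same stabilizer in $\Aut(S)$ as $\chi_s$, and $[\kappa_S,\theta_s]=[\kappa,\chi_s]$ for every $\kappa$ as in \eqref{inner}. So in this case $(\dagger)$ holds for $\theta_s$ too.

Finally, Lemma \ref{criteria}(2) applied to a permutation character gives:
\begin{quote}
$(\ddagger)$ Let $X$ be a parabolic subgroup of $S$ whose class is $\Aut(S)$-stable. A rational constituent $\theta$ of multiplicity one in $(1_X)^S$ has a $K$-valued extension to every $H\leq\Aut(S)_\theta$ with $H/S$ an $\ell$-group.
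\end{quote}
The unipotent characters used below are rational, except for those of the Suzuki groups. Their degrees are listed in \cite[Chapter 13]{Carter}.

\begin{lem}
Theorem \ref{almost} holds if $p$ divides $q$.
\end{lem}

\begin{proof}
Here $B_0(S)$ contains every irreducible character but the Steinberg character, and $\bC_{\Aut(S)}(Q)\leq Q$ by \cite[Corollary 3.1.4]{GLS}. So all $K$-valued extensions of characters in $B_0(S)$ are good.

In the following cases, $(\ddagger)$ applies to a unipotent character of degree divisible by $p$.
\begin{itemize}
\item For $\PSL_n(q)$ with $n\geq4$, take the character labelled by $(n-2,2)$, and let $X$ be the stabilizer of an incident point-hyperplane pair.
\item For the untwisted types $D_n$, $E_6$, $E_7$ and $E_8$, take the character labelled by the reflection representation of the Weyl group. It has multiplicity one for every maximal parabolic subgroup, and one class of these is stable.
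\item For all other groups of relative rank at least $2$, except $\PSL_3(q)$ and $G_2(3)$, let $X$ be a Borel subgroup. The Weyl group has two linear characters besides the trivial and sign characters. At least one of them labels a character of degree divisible by $p$.
\end{itemize}

Let $q$ be odd and let $S$ be $\PSL_3(\eps q)$, $G_2(3)$ or ${}^2G_2(q)$. The regular character labelled by an involution restricts irreducibly to $S$. It is rational, of odd degree $q(q^2+\eps q+1)$, $819$ or $q(q^2-q+1)$, respectively. It is good at odd primes by Lemma \ref{criteria}(1), and at $2$ by \cite[Corollary 6.28]{Isaacs}.

Let $S=\PSL_3(\eps q)$ with $q$ even. The unipotent character $\theta$ of degree $q(q+\eps)$ extends to $\Aut(S)$ by \cite[Theorems 2.4 and 2.5]{Ma08}. Each of the $q-1$ non-linear irreducible characters of $Q$ occurs once in $\theta_Q$, and any $2$-group acting on $Q$ fixes one of them. Apply parts (1) and (4) of Lemma \ref{criteria}.

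Let $S={}^2B_2(q)$, and let $\theta$ be a cuspidal unipotent character. It has degree $(q-1)\sqrt{q/2}$ and values in $\QQ_4$. Its restriction to $Q$ is the sum of an $\bN_S(Q)$-orbit of length $q-1$. If $\phi$ is in this orbit and $X=\bN_H(Q)_\phi$, then $H=SX$ and $X\cap S=Q$. As $|\Out(S)|$ is odd, $\phi$ has a canonical extension $\hat\phi$ to $X$. Apply Lemma \ref{criteria}(2) to $\hat\phi^H$.

Finally, let $S=\PSL_2(q)$, so that $p$ divides $|A:S|$. Let $p^k$ be the $p$-part of $f$. If $p=2$, take $s$ of order $r=r_{k+1}$, a divisor of $q+1$. Then $\theta_s$ has values in $\QQ_r\cap\mathbb R\subseteq K$. It is moved by the field automorphism of order $2$, since $\sqrt q$ has order $4$ modulo $r$. So $|A:A_{\theta_s}|$ is even, $|A_{\theta_s}:S|$ is odd, and Lemma \ref{criteria}(1) applies.

If $p$ is odd, then $r=r_k$ divides $(q-1)/2$, and $\bN_A(Q)\leq\AGaL_1(q)$ has a Frobenius quotient $C_r\rtimes C_{p^j}$ with $j\geq1$. Let $\psi$ be an irreducible character of degree $p^j$ of this quotient; it is $K$-valued. Its restriction to $\bN_S(Q)$ is a sum of distinct linear characters $\lambda_i$ of order $r$, no two of which are inverse to each other. So the $\lambda_i^S$ are distinct irreducible characters of degree $q+1$, and they form an $A$-orbit. Hence $\psi^A$ is a faithful witness.
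\end{proof}

The use of semisimple characters with small inertia groups in the next proofs is borrowed from \cite{MN}.

\begin{lem}
Theorem \ref{almost} holds if $p=2$ and $q$ is odd.
\end{lem}

\begin{proof}
The Ree groups do not occur, as their automorphism groups have abelian Sylow $2$-subgroups. We use the following consequence of Lang's theorem: if the class of $s$ is stable under a Steinberg endomorphism $\sigma$, then $\sigma$ fixes an element of order $o(s)$.

Let $S=\PSL_2(q)$. If $\tS\leq A$, take a $2$-element $s\in\SL_2(q)$ of maximal order. Then $\chi_s$ is real of even degree, and no field automorphism of order $2$ fixes it. So Lemma \ref{criteria}(1) applies to $\chi_s$. If $\tS\not\leq A$, then $A/S$ is cyclic of order dividing $f$, and our hypothesis forces $q\equiv\pm1\pmod 8$. Take $s$ of order $8$. Then $\theta_s$ is irreducible and real of even degree, and only $\ell=2$ needs attention. We may therefore assume that $q$ is a square. The restriction of $\theta_s$ to the cyclic subgroup $C$ of index $2$ in $Q$ is $\lambda+\bar\lambda$ plus an even multiple of the regular character, where $o(\lambda)=4$. So $\lambda^Q$ is the only non-linear constituent of $(\theta_s)_Q$ of odd multiplicity, and Lemma \ref{criteria}(4) applies.

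Let $S$ be $\PSL_3(\eps q)$ or $G_2(q)$. Let $s$ generate the Sylow $2$-subgroup of a cyclic maximal torus of order $q^2-1$. This torus is $\bC_{G^*}(s)$, and it has even index. No involution in $E$ fixes the class of $s$. Indeed, in type $A_2$ the graph automorphism inverts the semisimple classes, and $s$ is not real. The other involutions have fixed groups $\SL_3(\sqrt q)$, $\SU_3(\sqrt q)$, $G_2(\sqrt q)$ or ${}^2G_2(q)$, which have no element of order $(q^2-1)_2$. Now use $(\dagger)$.

In the other cases we apply $(\ddagger)$ to a unipotent character of even degree in the principal series. These characters lie in $B_0(S)$ by \cite[Theorem A and Proposition 6]{En}. For $\PSL_n(q)$ with $n\geq4$, the permutation character on incident point-hyperplane pairs is
\[1+2\chi_{(n-1,1)}+\chi_{(n-2,2)}+\chi_{(n-2,1^2)}.\]
It has even degree, so one of the last two constituents has even degree. The other classical groups, apart from untwisted $D_4$, have an $\Aut(S)$-stable rank $3$ action on singular points. It has even degree, and so does one of its two non-trivial constituents. For $D_4$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$ and $E_8$, take the character labelled by the reflection representation. For $E_7$, take $\phi_{56,3}$, with $X$ of type $D_6$.
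\end{proof}

\begin{lem}
Theorem \ref{almost} holds if $p\nmid2q$ and $Q$ is abelian.
\end{lem}

\begin{proof}
Here $p$ divides $|A:S|$. If $p$ divides $|\tS:S|$, then $p=3$ and $S=\PSL_3(\eps q)$ with $(q-\eps)_3=3$. So $3\nmid f$ and $\tS\leq A$. Let $s\in G^*$ be regular of order $3$. Then $3$ divides $\chi_s(1)$ and $A/\tS$ is a $3'$-group, so $(\dagger)$ suffices.

Otherwise, $p$ divides $f$, and $E$ has a unique subgroup $\langle\sigma\rangle$ of order $p$. Its fixed points form a group of the same type over the field with $q^{1/p}$ elements. By \cite[Theorem 4.10.2]{GLS}, $R\in\Syl_p(G^*)$ is homocyclic of exponent $p^a\geq p^2$, while the Sylow $p$-subgroups of $\bC_{G^*}(\sigma)$ have exponent $p^{a-1}$.

The $p'$-group $W=\bN_{G^*}(R)/\bC_{G^*}(R)$ acts faithfully on $R/\Phi(R)\cong\Omega_1(R)$. A coprime linear group has a base of size two \cite{HP}. So there are $1\neq\bar x\in R/\Phi(R)$ and $y\in\Omega_1(R)$ with $W_{\bar x}\cap W_y=1$. By coprime action, $\bar x$ has a preimage $x\in R$ fixed by $W_{\bar x}$. Since $y\in\Phi(R)$, the element $s=xy$ has order $p^a$ and trivial stabilizer in $W$. By Burnside's transfer theorem, $\bC_{G^*}(s)$ is $p$-nilpotent. By Lang's theorem, $\sigma$ moves $\theta_s$. Hence $p$ divides $|A:A_{\theta_s}|$ but not $|A_{\theta_s}:S|$, and $(\dagger)$ applies.
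\end{proof}

\begin{lem}
Theorem \ref{almost} holds if $p\nmid2q$, $Q$ is non-abelian and $S$ is classical.
\end{lem}

\begin{proof}
Suppose first that $S=\PSL_n(\eps q)$ with $p\mid q-\eps$, so that $n\geq p$. Let $\zeta\in\overline\FF_q^\times$ have order $(q-\eps)_p$. Put $j=1$ if $p\mid n$, and $j=(p+1)/2$ otherwise. Let
\[s=\operatorname{diag}(\zeta I_j,\zeta^{-1}I_j,I_{n-2j}).\]
Then $\chi_s(1)\equiv\pm n!/(j!\,j!\,(n-2j)!)\equiv0\pmod p$. If $s$ were conjugate to some $sz\neq s$, then $n=o(\zeta)=3$ and $Q$ would be abelian. So $\theta_s$ is irreducible. It is real, and only $\ell=2$ needs attention.

Let $\kappa(g)$ be the number of pairs $i<i'$ with $(x_i/x_{i'})_p=1$, where $x_1,\dots,x_n$ are the eigenvalues of a preimage of $g$ in $\GL_n(\eps q)$. This function is $\Aut(S)$-invariant. We evaluate \eqref{inner} in $\GL_n(\eps q)$. Here $W_s=\fS_j\times\fS_j\times\fS_{n-2j}$, and $T_w$ has one cyclic factor for each cycle of $w$. The character $\hat s$ is non-trivial on every factor that comes from one of the two copies of $\fS_j$.

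On $T_w$, the function $\kappa$ is a sum of characteristic functions of subgroups, one for each pair $i<i'$. The subgroup for a pair contains all the factors that involve neither index. So its characteristic function is orthogonal to $\hat s$, unless $w$ is a $j$-cycle in both copies of $\fS_j$ and the pair has one index in each cycle. In that case the subgroup lies in $\ker\hat s$ and has index $m=(q^j-\eps^j)_p$. Such $w$ make up a proportion $1/j^2$ of $W_s$, and each has $j^2$ such pairs. Hence $[\kappa,\chi_s]=\pm1/m$.

Now $[\kappa_S,\theta_s]=\sum_z[\kappa,\chi_{sz}]$, where $z$ runs over the $p$-elements of $\bZ(G^*)$. The terms lie in $\mathbb Z[1/p]$, and those for $z$ and $z^{-1}$ are equal. So $|Q|[\kappa_S,\theta_s]$ is odd, and Lemma \ref{criteria}(3) applies.

In all other cases $p\nmid|\tS:S|$. We may compute with the $p$-parts of the maximal tori in the corresponding general linear, unitary, symplectic or special orthogonal group, with natural module $V$. Let $\Lambda=\langle\eps q\rangle$ for $\PSL_n(\eps q)$, and $\Lambda=\langle q,-1\rangle$ otherwise. Let $e$ be the order of $\Lambda$ modulo $p$. The non-trivial eigenvalues of a $p$-element fall into $\Lambda$-orbits of length divisible by $e$. So
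\[\kappa(g)=\dim[V,g_p]/e\]
is an integer.

As $Q$ is non-abelian, $V$ has a summand of dimension $ep$, non-degenerate if there is a form, on which a subgroup $\GL_p(u)$ acts. Here $u=(\eps q)^e$ or $u=\pm q^{e/2}$, respectively, and $u\equiv1\pmod p$. Let $T$ be a cyclic torus of order $|u^p-1|$ in this subgroup, and let $T_p$ be its Sylow $p$-subgroup. Let $L$ be the Levi subgroup formed by $T$ and the classical group on the complementary summand. Let $s\in G^*$ be the $p$-element dual to a linear character of $L$ that is faithful on $T_p$ and trivial on the second factor.

The non-trivial eigenvalues of $s$ are simple and form one $\Lambda$-orbit of length $ep$. So $\bC_{G^*}(s)$ is dual to $L$, and $p$ divides $\theta_s(1)$, because it divides $|\GL_p(u):T|$. A field automorphism of order $p$ does not preserve this set of eigenvalues, since $q^{1/p}$ has order divisible by $p^2$ modulo $|T_p|$. In type $D_4$ we have $p=3$, and $s$ has the eigenvalue $1$ on the natural module but not on the half-spin modules. So in all cases $\Aut(S)_{\theta_s}/S$ is a $p'$-group that preserves $\kappa$.

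Finally, $\kappa$ is additive over the two factors of $L$, and it equals $p$ on $T_p\setminus\{1\}$. So every term in \eqref{inner} is $-p/|T_p|$, and Lemma \ref{criteria}(3) applies for all $\ell\neq p$.
\end{proof}

The next lemma completes the proof of Theorem \ref{almost}.

\begin{lem}
Theorem \ref{almost} holds if $p\nmid2q$, $Q$ is non-abelian and $S$ is of exceptional type.
\end{lem}

\begin{proof}
There are two cases in which $|\Out(S)|$ is odd and Lemma \ref{criteria}(1) suffices. For $S={}^2F_4(q)$ and $p=3$, take the unipotent character of degree $q(q^2-q+1)(q^4-q^2+1)$, which lies in $B_0(S)$ by \cite{Ma90}. For $S=E_8(q)$ and $p=5\mid q^2+1$, take $\theta_s$, where $s$ has order $5$ and centralizer of type $(q^2+1).{}^2D_6(q)$.

In the remaining cases $q\equiv\pm1\pmod p$. They are listed below, each with the type of a maximal Levi subgroup. We write $E_6(-q)={}^2E_6(q)$.
\begin{itemize}
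\item $p=3$, with $S$ of type $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$ or $E_8$: the roots orthogonal to the highest root.
\item $p=5$, with $S=E_6(\eps q)$ and $5\mid q-\eps$, or $S=E_7(q)$, or $S=E_8(q)$: types $A_2A_2A_1$, $A_3A_2A_1$ and $E_7$, respectively.
\item $p=7$, with $S=E_7(q)$ or $E_8(q)$: types $D_6$ and $E_6A_1$, respectively.
\end{itemize}
Let $\omega$ be the fundamental coweight of the omitted node. It lies in the coroot lattice, it is fixed by the diagram automorphisms, and it is conjugate to $-\omega$ under the Weyl group. So, for $\zeta$ of order $p$, the element $\omega(\zeta)$ is conjugate to a real element $s\in G^*$.

The omitted node has coefficient less than $p$ in the highest root. Hence the centralizer of $s$ is a Levi subgroup of the given type, and the order formulas show that $p$ divides $\chi_s(1)$. The connected centre of this Levi subgroup is a one-dimensional torus containing $s$, so the only powers of $s$ conjugate to $s$ are $s^{\pm1}$. Also, $\theta_s$ is irreducible. This needs checking only for $p=3$ in type $E_6$, where $s$ has the eigenvalue $1$ with multiplicity $15$ on the $27$-dimensional module. It remains to show that $\theta_s$ is good at $2$.

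Let $H/S$ be the Sylow $2$-subgroup of $\Aut(S)_{\theta_s}/S$ generated by the Sylow $2$-subgroups of $\tS/S$ and $E_{\theta_s}$. Let $\gamma$ be the graph automorphism if $S=E_6(\eps q)$, and let $\gamma=1$ otherwise. Then $\gamma\in H$. We claim that $H=S\langle\gamma\rangle\bC_H(Q)$.

A diagonal automorphism of order $2$ lies in $S\bC_H(Q)$, by coprime action on the Sylow $2$-subgroup of a maximal torus normalized by $Q$. The exceptional graph automorphisms of $F_4(2^f)$ change the type of the centralizer of $s$, so they are not in $H$. This leaves the field automorphisms $\sigma\in H$ given by $x\mapsto x^{q_1}$, where $q=q_1^{2^i}$ and $i\geq1$. Here $q_1\equiv\pm1\pmod p$: this is trivial for $p=3$, and otherwise it holds because $s^{q_1}$ is conjugate to $s$. By the order formulas, the fixed group of $\sigma$ or of $\sigma\gamma$ then has $p'$-index in $S$. (For ${}^2E_6(q)$, the congruence $q\equiv1\pmod p$ forces $p=3$, and the fixed group is $F_4(q_1)$.) This proves the claim.

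By Lemma \ref{blocks}(3), we only need a good extension to $S\langle\gamma\rangle$ when $\gamma\neq1$. The two extensions have the same field of values, so it is enough to find a $K$-valued extension of $\chi_s$ to $\tS\langle\gamma\rangle$. We use Gelfand--Graev characters, much as in \cite{MN}. Let $U$ be the standard maximal unipotent subgroup. By \cite[Sections 8.3 and 8.4]{Carter}, $\chi_s$ has multiplicity $\pm1$ in an alternating sum of the characters $(\psi_J)^{\tS}$. Here $J$ runs over the Frobenius-stable sets of simple roots, and
\[\psi_J(u)=\xi_{q_0}^{\operatorname{Tr}(\sum_{\alpha\in J}u_\alpha)},\]
where the $u_\alpha$ are the simple root coordinates of $u\in U$ and $\operatorname{Tr}$ is the trace from $\FF_q$ to $\FF_{q_0}$. The sets $J$ and $\gamma(J)$ contribute equally, so $[(\psi_J)^{\tS},\chi_s]$ is odd for some $\gamma$-stable $J$.

Extend $\psi_J$ to $U\langle\gamma\rangle$, trivially on $\gamma$. Its Galois conjugates are its conjugates under the torus elements on which all simple roots take a common value in $\FF_{q_0}^\times$. These elements commute with $\gamma$. So the character induced to $\tS\langle\gamma\rangle$ is rational, and Lemma \ref{criteria}(2) gives the required extension.
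\end{proof}

We also need a result on covering groups.

\begin{lem}\label{quasi}
Let $L$ be quasi-simple with $|\bZ(L)|=p$, and suppose that $L/\bZ(L)$ has abelian Sylow $p$-subgroups. Let $1\neq\lambda\in\Irr(\bZ(L))$. Then some $\theta\in\Irr(B_0(L))$ over $\lambda$ has a good extension to $L\rtimes H$, for every $p'$-group $H$ that acts on $L$ and fixes $\theta$.
\end{lem}

\begin{proof}
By the proof of \cite[Theorem 2.9]{MMRSF}, $B_0(L)$ contains a faithful $\QQ_p$-valued irreducible character $\theta$, and one of the following holds:
\begin{itemize}
\item $p=2$ and $L=\SL_2(q)$ with $q\equiv\pm3\pmod8$;
\item $p=3$ and $L=\SL_3(\eps q)$ with $(q-\eps)_3=3$;
\item $p=3$ and $L$ is $3.\fA_6$, $3.\fA_7$, $3.M_{22}$ or $3.ON$.
\end{itemize}
We may take $\theta$ over $\lambda$. For $3.\fA_6$ we choose the character of degree $15$ over $\lambda$, which has the same properties. Note that $H$ centralizes $\bZ(L)$.

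In the first two cases, $Q\in\Syl_p(L)$ is $Q_8$ or $3^{1+2}_+$. The outer automorphisms of $Q$ that centralize $\bZ(Q)$ form the group $\SL_2(p)$, and $\bN_L(Q)$ induces its normal $p$-complement. So $LH=L\bC_{LH}(Q)$ by the Frattini argument, and Lemma \ref{blocks}(3) applies. It also applies to $3.\fA_7$, $3.M_{22}$ and $3.ON$, whose outer automorphisms invert the centre.

For $3.\fA_6$, write $\bC_{LH}(L)=\bZ(L)\times Y$ with $Y$ a $3'$-group. Then $L$ has index at most $2$ in $LH/Y$. As $\theta(1)$ is odd, all extensions of $\theta$ to $LH/Y$ are $K$-valued. One of them lies in the principal block, and its inflation is good.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof that (2) implies (1)]
Let $G$ be a group of minimal order that has a non-abelian Sylow $p$-subgroup $P$ and no witness.

\medskip
\textit{Step 0. $G$ has a unique minimal normal subgroup $N$, and $1\neq P'\leq N$.}
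\medskip

A witness for a quotient of $G$ is a witness for $G$. So every proper quotient of $G$ has abelian Sylow $p$-subgroups, and $P'$ lies in every minimal normal subgroup.

\medskip
\textit{Step 1. $N$ is an elementary abelian $p$-group.}
\medskip

Otherwise $N=S_1\times\cdots\times S_t$, where the $S_i$ are non-abelian simple of order divisible by $p$, and $\bC_G(N)=1$. Let $D=\bigcap\bN_G(S_i)$.

Suppose that $P\leq D$. Since $D$ embeds in $\prod\bN_G(S_i)/\bC_G(S_i)$, the group $\bN_G(S_1)/\bC_G(S_1)$ has non-abelian Sylow $p$-subgroups. By Theorem \ref{almost}, it has a faithful witness $\psi$. As a character of $\bN_G(S_1)$, it lies over some $\theta\times1\times\cdots\times1\in\Irr(N)$ with $\theta\neq1$, whose inertia group is contained in $\bN_G(S_1)$. So $\psi^G$ is irreducible, and it is a witness by Lemma \ref{blocks}(1).

Hence $p$ divides $|G:D|$. Let $\Omega_1$ consist of $1_{S_1}$, as base point, and the $\Aut(S_1)$-orbit of a character given by Theorem \ref{simple}. Let $\Omega_i\subseteq\Irr(S_i)$ be the $G$-conjugates of $\Omega_1$, and put $\Omega=\prod\Omega_i\subseteq\Irr(B_0(N))$. By Lemma \ref{tensor}, each $\theta\in\Omega$ has a good extension $\hat\theta$ to $G_\theta$.

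Let $\beta\in\Irr(G_\theta/D_\theta)$ be $K$-valued. Since $\bC_G(P\cap N)\leq D$, Lemma \ref{blocks} shows that $(\hat\theta\beta)^G$ is a $K$-valued character in $\Irr(B_0(G))$. So $p$ does not divide $|G:G_\theta|\beta(1)$. In particular, Lemma \ref{product} applies to $\bO^{p'}(G)$. It gives $\theta\in\Omega$ such that $G_\theta/D_\theta$ has a rich normal subgroup. But then some $\beta$ as above has degree divisible by $p$, a contradiction.

\medskip
\textit{Step 2. $N\leq\bZ(G)$.}
\medskip

Suppose not, and let $1\neq\lambda\in\Irr(N)$. We claim that $G_\lambda/\ker\lambda$ has abelian Sylow $p$-subgroups. This group is smaller than $G$, so otherwise it has a witness $\psi$. If $N\leq\ker\psi$, then $\psi$ lies in $B_0(G_\lambda/N)$ by \cite[Theorem 9.10]{Nav98}. This contradicts \cite{KM}, since $G_\lambda/N$ has abelian Sylow $p$-subgroups. So $\psi$ lies over a non-trivial power of $\lambda$, and $\psi^G$ is a witness. This proves the claim.

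Let $C=\bC_G(N)$. If $P\leq C$, then $P'\leq\ker\lambda$ for all $\lambda$, which is false. So $G/C$ has non-trivial abelian Sylow $p$-subgroups. By Lemma \ref{linear}, there are $\lambda\in\Irr(N)$, possibly trivial, and a $K$-valued $\beta\in\Irr(G_\lambda/C)$ such that $p$ divides $|G:G_\lambda|\beta(1)$.

By the claim and \cite[Theorem 6.26]{Isaacs}, $\lambda$ extends to a linear character $\hat\lambda$ of $G_\lambda$, which we may take of $p$-power order. Then $(\hat\lambda\beta)^G$ is irreducible and $K$-valued, and it lies over $\hat\lambda_C\in\Irr(B_0(C))$. As $N\leq P\cap C$, we have $\bC_G(P\cap C)\leq C$. So $(\hat\lambda\beta)^G$ is a witness by Lemma \ref{blocks}(2), a contradiction.

\medskip
\textit{Step 3. $G$ has a witness.}
\medskip

Now $N=P'$ has order $p$, and $\bO_{p'}(G/N)=1$ by the Schur--Zassenhaus Theorem and Step 0. By \cite[Theorem 4.1]{MMR}, $\bO^{p'}(G/N)$ is the direct product of an abelian $p$-group and non-abelian simple groups. So $M=\bO^{p'}(G)$ is a central product of $L_0=\bO_p(G)$ and quasi-simple groups $L_1,\dots,L_t$, with $t\geq0$, which are permuted by $G$. The uniqueness of $N$ gives $\bZ(L_i)=N$ for $i\geq1$.

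Fix $1\neq\lambda\in\Irr(N)$. Choose $\theta_0\in\Irr(L_0)$ over $\lambda$, and choose $\theta_i\in\Irr(L_i)$ over $\lambda$ as in Lemma \ref{quasi} for $i\geq1$. The character $\tilde\theta=\theta_0\times\cdots\times\theta_t$ of $\widetilde M=L_0\times\cdots\times L_t$ is inflated from some $\theta\in\Irr(B_0(M))$. Since $\theta$ lies over $\lambda$, the restriction $\theta_P$ has no linear constituent, and $p$ divides $\theta(1)$.

Let $H$ be a $p$-complement of $\bN_{G_\theta}(P)$, so that $G_\theta=MH$. By Lemma \ref{good}, the canonical extension of $\theta_0$ to $L_0\rtimes H$ is good. So Lemmas \ref{quasi} and \ref{tensor} give a good extension $\tilde\chi$ of $\tilde\theta$ to $\widetilde M\rtimes H$.

The kernel of the natural map $\widetilde M\rtimes H\to G_\theta$ centralizes $\widetilde M$. It is therefore the direct product of the kernel of $\widetilde M\to M$ and a normal $p'$-subgroup. The first factor lies in $\ker\tilde\theta$. The second lies in $\ker\tilde\chi$, because $\tilde\chi$ is in the principal block. Thus $\tilde\chi$ is inflated from a $K$-valued extension $\chi$ of $\theta$ to $G_\theta$.

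Every $p'$-element of $\bC_{G_\theta}(P)$ lies in $H$ and centralizes the Sylow $p$-subgroup $\prod(P\cap L_i)$ of $\widetilde M$. So $\chi$ is good by Lemma \ref{good}. Hence $\chi^G$ is a witness, contrary to the choice of $G$.
\end{proof}

\begin{proof}[Proof that (1) implies (2)]
We test (1) on suitable groups with non-abelian Sylow $p$-subgroups.

(a) For $n\geq2$, let $G=\langle x,y\mid x^{p^{n+1}}=y^p=1,\ x^y=x^{1+p^n}\rangle$. Its non-linear irreducible characters are faithful, and its centre is cyclic of order $p^n$. So $\xi_{p^n}\in K$.

(b) Put $u=p^{p^{k-1}}$ and $m=\Phi_{p^k}(p)=(u^p-1)/(u-1)$. Then $m$ is prime to $u-1$, so $\FF_{u^p}^\times=C_m\times\FF_u^\times$. Let $Y=C_m\rtimes\Gal(\FF_{u^p}/\FF_u)$, which is a Frobenius group, and let $G=\FF_{u^p}\rtimes Y$. Every non-zero vector is $C_m$-conjugate to one in $\FF_u$, so its stabilizer in $Y$ has order $p$. Through the trace form, the same holds for the non-trivial characters of $\FF_{u^p}$. The irreducible characters of $G$ over these have degree $m$, which is prime to $p$.

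So (1) implies that $\mu^Y$ is $K$-valued for some $1\neq\mu\in\Irr(C_m)$. Every Galois conjugate of $\mu$ over $K$ is then of the form $\mu^{u^i}$. Hence $[K(\xi_r):K]$ divides $p$ for any prime $r$ dividing $o(\mu)$.

(c) Let $L=\PSL_2(11)$ and $G=N\rtimes L$, where $V=\Irr(N)$ is an irreducible $\FF_3L$-module of dimension $5$. The orbits of $L$ on the one-dimensional subspaces of $V$ have lengths $11$, $55$ and $55$; see \cite[Theorem 1]{GLPST}. The stabilizers are $\fA_5$ for the first orbit, and $\fA_4$ or $D_{12}$ for the others. An involution has Brauer character value $1$ on $V$. So a four-subgroup has eigenspaces of dimensions $2,1,1,1$, and it fixes seven of these subspaces. It fixes one point of an orbit with stabilizer $\fA_5$ or $\fA_4$, and three points of an orbit with stabilizer $D_{12}$. Hence $\fA_4$ does not occur.

Thus the stabilizer of any $1\neq\lambda\in V$ has $3'$-index in $L$, and it is $\fA_5$ or a subgroup of $D_{12}$. It follows that the irreducible characters of $G$ of degree divisible by $3$ are those of degree $12$ of $L$, and those of degree $33$ that come from the characters of degree $3$ of $\fA_5$. On an element of order $5$, each takes a value $\pm(1\pm\sqrt5)/2$. So $\sqrt5\in K$.
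\end{proof}

\section{Proof of Theorem B}

\begin{proof}
For each $k$ with $p^k>2$, choose a prime divisor $r_k$ of $\Phi_{p^k}(p)$ that does not divide $|G|$. Let $K$ be generated by the $p$-power roots of unity, the $\xi_{r_k}$ and, if $p=3$, also $\xi_5$. For $p^k=2$, condition (b) holds for every field, since $\Phi_2(2)=3$. So $K$ satisfies (2), and Theorem A gives a witness for $G$. Its values lie in $K\cap\QQ_{|G|}=\QQ_{|P|}$.
\end{proof}

The groups in parts (b) and (c) above show that some hypothesis on $G$ is needed in Theorem B. The restriction to principal blocks in Theorem A is also needed. If $P$ is a non-abelian $p$-group and $p\nmid m$, then a block of $P\times C_m$ over a faithful character of $C_m$ has no $K$-valued irreducible character at all, unless $\xi_m\in K$.

\end{document}
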